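\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\sR}{\mathcal R}
\newcommand{\sE}{\mathcal E}
\newcommand{\sM}{\mathcal M}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Conservative and Ergodic Directions]{On the Conservative and Ergodic Directions of Infinite Measure-Preserving Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 37A40; Secondary 37A15, 28A75}
\keywords{Infinite measure-preserving, directional recurrence, ergodic, rank-one, Perron tree}

\begin{abstract}
We determine the possible sets of conservative directions, and of ergodic directions, of an ergodic infinite measure-preserving action of $\R^d$. In each dimension $1\le m<d$ they are exactly the $G_\delta$ subsets of the Grassmannian, and all are realized in rank one. The same holds for the conservative directions of $\Z^d$-actions. This answers a question of Johnson and \c{S}ahin.

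We also prove a Pugh--Shub theorem that requires no invariant measure: almost every conservative direction of an ergodic nonsingular action of $\R^d$ is ergodic. As a consequence we classify, up to null sets, the possible behavior of the directions of all dimensions at once.
\end{abstract}

\maketitle

\section{Introduction}

Our measure spaces $(X,\mu)$ are standard Borel and $\sigma$-finite, and our actions are jointly Borel and nonsingular. An action $T$ of a closed subgroup $H$ of a Euclidean space is {\bf conservative} if $\{h\in H:\mu(T_hA\cap A)>0\}$ is unbounded whenever $\mu(A)>0$. It is {\bf ergodic} if every set invariant mod $\mu$ is null or conull. For $1\le m<d$, a {\bf direction} of dimension $m$ is an $m$-dimensional subspace of $\R^d$. These form the Grassmannian $\G_m$, with rotation-invariant probability measure $\gamma$. For an action $T$ of $\R^d$, let $\sR_m(T)$ and $\sE_m(T)$ be the sets of $V\in\G_m$ for which $(T_v)_{v\in V}$ is conservative and ergodic, respectively. For an action of $\Z^d$ we follow Johnson and \c{S}ahin \cite{JS}: $V$ is conservative, or {\bf recurrent}, if for every $\eps>0$ and every $A$ of positive measure there is a nonzero $g\in\Z^d$ within $\eps$ of $V$ with $\mu(T_gA\cap A)>0$. We again write $\sR_m(T)$ for the set of these $V$.

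For an ergodic action of $\R^d$ preserving a probability measure, every direction is conservative, and Pugh and Shub \cite{PS} proved that every element outside a countable union of hyperplanes is ergodic; see also \cite{RRS}. Infinite measure is very different. Kakutani and Parry \cite{KP} found ergodic transformations whose Cartesian square is not conservative. Adams and Silva \cite{AS} showed that for any $R_1\subset R_2\subset\Q\cap(0,1)$ there is a rank-one $S$ such that, for $0<p<q$, the product $S^p\times S^q$ is ergodic exactly when $p/q\in R_1$ and conservative exactly when $p/q\in R_2$. This is a statement about the rational directions of a $\Z^2$-action, and they left irrational directions aside.

Johnson and \c{S}ahin \cite{JS} proved that $\sR_1(T)$ is a $G_\delta$ set for every ergodic infinite measure-preserving $\Z^2$-action, and asked whether every $G_\delta$ set occurs. Danilenko \cite[Theorem 4.2]{D2} showed that for every $G_\delta$ set $\Delta\subset\G_1$ and every countable $D\subset\Delta$ there is a rank-one $\Z^d$-action with $D\subset\sR_1(T)\subset\Delta$. This realizes the countable $G_\delta$ sets. He also showed that a generic action is conservative along every line. To our knowledge the question was open even for an arc.

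In the first part of this paper we answer it, for all $d$ and $m$. A subset of $\G_m$ is the set of conservative directions of a free ergodic infinite measure-preserving action of $\Z^d$, or of $\R^d$, if and only if it is $G_\delta$. The same condition characterizes the sets of ergodic directions of such $\R^d$-actions (Corollary~\ref{char}). More precisely, for any $G_\delta$ sets $E\subset R$ with $R\setminus E$ countable, we construct a rank-one action with $\sE_m(T)=E$ and $\sR_m(T)=R$ (Theorem~\ref{main}).

The theorem of Adams and Silva might suggest that $E$ and $R$ can be chosen independently. In the last section we show that they cannot. For every ergodic nonsingular action of $\R^d$, almost every conservative direction is ergodic (Corollary~\ref{dichcor}). In particular, a product of ergodic flows is conservative without being ergodic only for a null set of speeds. We deduce a classification mod $\gamma$ of the sequences $(\sR_m(T),\sE_m(T))_{m<d}$ for free ergodic actions (Corollary~\ref{alldim}). The two sets agree. They are null below a critical dimension, conull above it, and arbitrary at the critical dimension.

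Our examples come from the $(C,F)$-construction, as do those in \cite{D2}. The subtowers are placed using a form of Perron's tree \cite{P} from the Kakeya problem. Lemmas~\ref{strip} and~\ref{slab} are variants of the covering theorems of Davies \cite{Dav} and Falconer \cite{F}, and we prove the versions we need. Talagrand's theorem \cite{T}, which prescribes the lengths of all projections of a planar compact set, is a geometric analogue of Corollary~\ref{char}. The argument in the last section is in the spirit of the Hopf argument and the Mautner phenomenon.

Two problems are not settled here. Our actions are not built as Cartesian products, and we do not determine which $G_\delta$ sets come from actions of the form $S^p\times S^q$. We also do not determine which uncountable null sets can equal $\sR_m(T)\setminus\sE_m(T)$, although we show that some cannot.

\section{Prescribed Directions}

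We first describe a family of rank-one actions and read off the behavior of a direction from the placement of the subtowers. We then construct placements that are active in a given compact set of directions and inactive outside a given neighborhood of it.

We will use a standard fact. If an action is conservative and $A$ is Borel, then almost every $x\in A$ returns to $A$ at an unbounded set of times. Indeed, the points of $A$ with no return time of norm greater than $r$ form a coanalytic, hence measurable, set, which is null by conservativity. For an action of $\R^d$ put
\[
I_V^A(x)=\int_V 1_A(T_vx)\,dv .
\]
The next lemma is Hopf's criterion (cf.\ \cite{A}) in the form we need.

\begin{lem}\label{hopf}
Let $T$ be an action of $\R^d$ and $V$ a direction.
\begin{enumerate}
\item[(a)] If $V$ is conservative, then $I_V^A=\infty$ a.e.\ on $A$, for every $A$.
\item[(b)] If $V$ is not conservative, then $I_V^A$ is essentially bounded for some $A$ of positive measure.
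\item[(c)] If $V$ is not conservative and $T$ is ergodic and measure-preserving, then $I_V^B<\infty$ a.e.\ whenever $\mu(B)<\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $\psi(x)=\int_{v\in V,|v|\le1}1_A(T_vx)\,dv$. By Fubini's theorem and continuity of $T$ in measure, $\psi>0$ a.e.\ on $A$. Apply the fact above to the sets $\{\psi>1/j\}$.

(b) Choose $A$ of positive measure and $r$ with $\mu(T_vA\cap A)=0$ for $v\in V$, $|v|>r$. For a.e.\ $x$, almost all pairs of points of $\{v\in V:T_vx\in A\}$ are within $r$ of each other. So this set lies, up to a null set, in a ball of radius $r$.

(c) With $A$ as in (b), $\int_AI_V^B\,d\mu=\int_BI_V^A\,d\mu<\infty$. The same holds for each $T_gA$, and countably many of these sets cover $X$ mod $\mu$.
\end{proof}

\subsection{Constructions}

Call a set {\bf $h$-separated} if its points are more than $h$ apart. Let $F_0=[0,1)^d$. Suppose the cube $F_{n-1}$ has been defined, and let $r_{n-1}$ be its diameter. Choose a finite $r_{n-1}$-separated set $C_n\subset\R^d$ with $|C_n|\ge2$. Then choose a half-open cube $F_n$ with integer vertices that contains the $n$-neighborhood of $F_{n-1}+C_n$ and has volume at least $2|C_n|\operatorname{vol}F_{n-1}$. Thus the tower of shape $F_{n-1}$ is cut into $|C_n|$ subtowers, these are placed at the points of $C_n$, and the rest of $F_n$ is filled with spacers.

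Formally, let $X_n=F_n\times C_{n+1}\times C_{n+2}\times\cdots$. Give $F_n$ Lebesgue measure divided by $|C_1|\cdots|C_n|$, and give each $C_j$ the uniform probability. Write $x=(f_n,c_{n+1},c_{n+2},\dots)$, and embed $X_n$ in $X_{n+1}$ by $f_{n+1}=f_n+c_{n+1}$. The union $X$ carries a measure $\mu$ with $2^n\le\mu(X_n)<\infty$. For $x\in X_N$ and $n>\max(N,|g|)$, define
\[
T_gx=(f_n+g,c_{n+1},c_{n+2},\dots).
\]
This is a free, infinite measure-preserving, {\bf rank-one} action of $\R^d$. It is ergodic, since a strictly invariant set meets $X_0$ in a tail event of the independent digits $c_n$. If every $C_n$ lies in $\Z^d$, the sets $F_n\cap\Z^d$ and $C_n$ define in the same way a free ergodic rank-one action of $\Z^d$ on a nonatomic infinite measure space, and $T$ is its unit suspension.

Write $|g|_V$ for the distance from $g$ to $V$. A point $c$ of a finite set $C$ is {\bf $(V,h)$-isolated} if $|c'-c|_V>h$ for every other $c'\in C$. It is {\bf $(V,h)$-aligned} if for every $c'\in C$ either $|c'-c|_V>h$ or $c'-c\in V$. Isolated points are aligned. Throughout, $0<\eps<1$.

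\subsection{Ergodicity and conservativity of directions}

Let $T$ be an action as above. The first two criteria are of a familiar type; compare \cite[Lemma 1.1]{D1}.

\begin{thm}\label{erg}
Suppose that for every $w\in\Q^d$ and every $\eps$ there are infinitely many $n$ for which $C_n$ contains at least $|C_n|/32$ disjoint pairs $(c,c')$ with $|c'-c-w|_V<\eps$. Then $V$ is ergodic.
\end{thm}

\begin{proof}
Let $\phi$ be the indicator of a $V$-invariant set. Fix $w\in\Q^d$, $N$ and $\eta>0$, and take $N'>N+|w|+1$. If $x\in X_N$ and $|g|\le|w|+1$, then $T_gx\in X_{N'}$, and $T_g$ changes only the coordinate $f_{N'}$ of $x\in X_{N'}$. The $\sigma$-algebras generated by the $f_L$ increase to the Borel $\sigma$-algebra of $X_{N'}$. So there are $L\ge N'$ and a bounded uniformly continuous function $\Psi$ such that $\psi=\Psi\circ f_L$ satisfies $\int_{X_{N'}}|\phi-\psi|\,d\mu<\eta$.

Take $n>L$ as in the hypothesis, with $\eps$ small. Let $Y$ be the set of $x\in X_N$ whose digit $c_n$ is the first member of one of the pairs $(c,c')$. For such $x$, write $c'-c=w+e+v$ with $v\in V$ and $|e|<\eps$, and put
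\[
\tau x=T_{c'-c}x,\qquad \tau'x=T_{w+e}x .
\]
The map $\tau$ only replaces the digit $c$ by $c'$, and $\tau'$ does not change $c_n$. Hence both are measure-preserving injections of $Y$ into $X_{N'}$. Since $\psi\circ\tau=\psi$ and $\phi\circ\tau=\phi\circ\tau'$ a.e., we get $\int_Y|\psi-\psi\circ\tau'|\,d\mu<2\eta$. If $\eps$ is small enough, uniform continuity gives
\[
\int_Y|\psi-\psi\circ T_w|\,d\mu<3\eta .
\]
On $X_N$ the integrand is a function of $f_L$, so it is independent of $c_n$. Its integral over $X_N$ is therefore less than $96\eta$, and $\int_{X_N}|\phi-\phi\circ T_w|\,d\mu<98\eta$. Thus $\phi$ is invariant under $\Q^d$, hence under $\R^d$, and it is constant.
\end{proof}

\begin{thm}\label{cons}
Suppose there is $b$ such that, for infinitely many $n$, at least $|C_n|/32$ points of $C_n$ are not $(V,b)$-isolated. Then $V$ is conservative.
\end{thm}

\begin{proof}
By the Borel--Cantelli lemma, for a.e.\ $x\in X_0$ there are infinitely many $n$ for which $c_n$ is not $(V,b)$-isolated. Changing this digit gives $g_n$ with $|g_n|>r_{n-1}$, $|g_n|_V\le b$ and $T_{g_n}x\in X_0$. Fix $N>b+1$. Then $T_vx\in X_N$ whenever $|v-g_n|\le b+1$, so $I_V^{X_N}(x)=\infty$. Apply Lemma~\ref{hopf}(c).
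\end{proof}

\begin{thm}\label{non}
If the proportions of points of $C_n$ that are not $(V,r_{n-1})$-aligned have a finite sum, then $V$ is not ergodic. If the proportions that are not $(V,r_{n-1})$-isolated have a finite sum, then $V$ is also not conservative.
\end{thm}

\begin{proof}
Let $C_n^*$ be the set of aligned points in the first case, and of isolated points in the second. For large $N$, the set $A=F_N\times\prod_{n>N}C_n^*$ has positive measure. Suppose that $x$ and $x'=T_vx$ are in $A$, with $v\in V$. Then $f_n'-f_n=v$ for large $n$. If $n>N$ and $f_n'-f_n\in V$, then
\[
|c_n'-c_n|_V=|f_{n-1}'-f_{n-1}|_V\le r_{n-1}.
\]
Hence $c_n'-c_n\in V$, and so $f_{n-1}'-f_{n-1}\in V$. By downward induction, $f_N'-f_N\in V$. Take two balls in $F_N$ with disjoint projections to $V^\perp$. No $V$-orbit meets the parts of $A$ over both balls, so $V$ is not ergodic. In the second case the induction gives $c_n'=c_n$ for all $n>N$. Thus $|v|\le r_N$, and $V$ is not conservative.
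\end{proof}

\subsection{Placing the subtowers}

In the plane, two subtowers at distance $r$ produce returns only for an arc of directions of length about $1/r$. To serve a fixed arc we need many pairs, and they must not produce returns in other directions. The following sets achieve this.

Fix $a\in\R$, and let $n$ be so large that $q=2+a/n$ lies in $[\frac32,3]$. Put $\lambda_j=\max(-1,\frac jn-2)$ for $0\le j\le3n$, so that $|\lambda_j|\le1$ and $|\lambda_j-\lambda_l|\le|j-l|/n$. Let
\[
P=P_{a,n}=\Big\{\sum_{j=0}^{3n}\omega_j\,q^j(1,\lambda_j):\ \omega_j\in\{0,1\}\Big\}\subset\R^2 .
\]

\begin{lem}\label{perron} (Perron Lemma)
\begin{enumerate}
\item[(a)] For fixed $a$ and $\delta>0$, the set $\{y-\lambda t:(t,y)\in P\}$ can be covered by $o(8^n)$ intervals of length $\delta$, uniformly for $|\lambda|\le1$.
\item[(b)] If $a>0$, then $|P|=2\cdot8^n$, and the difference $(t,y)$ of two distinct points of $P$ satisfies $|t|\ge1$ and $|y|\le(1+4/a)|t|$.
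\item[(c)] If $0<\eta<1$, $a=-2/\eta$ and $|s|\le1-\eta$, then the intervals $[t-sy,\,t-sy+2]$, for $(t,y)\in P$, cover $[0,\eta q^{3n}]$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Choose $l$ with $n\le l\le3n$ and $|\lambda-\lambda_l|\le1/n$. Then
\[
\sum_{j\le l}q^j|\lambda_j-\lambda|\le\frac{q^l}n\sum_{i\ge0}(i+1)\Big(\frac23\Big)^i\le\frac{9e^{2|a|}2^l}{n}.
\]
Once the $\omega_j$ with $j>l$ are fixed, $y-\lambda t$ varies in an interval of at most this length. Hence $8^n\big(9e^{2|a|}/(n\delta)+2^{-n}\big)$ intervals suffice.

(b) Let $l$ be the last index at which two sequences $\omega$ differ. Since $2<q\le3$, the difference $(t,y)$ of the corresponding sums satisfies
\[
|t|\ge q^l-\sum_{j<l}q^j=\frac{(q-2)q^l+1}{q-1}\ge\max\Big(1,\frac{aq^l}{2n}\Big).
\]
Also $|y-\lambda_lt|\le\sum_{j<l}q^j(l-j)/n\le2q^l/n\le4|t|/a$.

(c) The numbers $t-sy$ are the subset sums of $b_j=q^j(1-s\lambda_j)$. We have $\eta q^j\le b_j\le2q^j$ and
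\[
\frac{b_{j+1}}{b_j}\le2\Big(1-\frac1{\eta n}\Big)\Big(1+\frac1{\eta n}\Big)\le2 .
\]
By induction, $b_j\le2+\sum_{i<j}b_i$. A second induction shows that the translates of $[0,2]$ by the subset sums of $b_0,\dots,b_j$ cover $[0,2+\sum_{i\le j}b_i]$.
\end{proof}

Parts (a) and (b) already treat an arc of directions in the plane. In higher dimensions they treat a band running across the whole Grassmannian. We use (a) and (c) to build arbitrary sets of directions out of such bands. In the next two lemmas, intervals are compact and nondegenerate. A {\bf strip} of {\bf tilt} $|\alpha|$ is a set $\{(s,z)\in\R^2:z+\alpha s\in I\}$, where $I$ is an interval.

\begin{lem}\label{strip} (Strip Lemma)
Let $Q\subset\R^2$ be a product of two intervals. There are finite unions of strips $S_j$, whose largest tilt tends to $0$, such that the area of $(S_j\triangle Q)\cap\{|s|\le b\}$ tends to $0$ for every $b$.
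\end{lem}

\begin{proof}
We may assume $Q=[-1,1]\times[0,1]$. Fix $0<\eta<1$, take $a=-2/\eta$, and put $\ell=\eta q^{3n}$. Note that $\ell/8^n\to\eta e^{-3/\eta}>0$. Let $S$ be the union of the strips $\{t\le\ell z+ys\le t+2\}$ over $(t,y)\in P$. Its section at $s$ is
\[
S(s)=\ell^{-1}\bigcup_{(t,y)\in P}[t-sy,\,t-sy+2].
\]
Since $|y|\le t\le3q^{3n}$ on $P$, all tilts are at most $3/\eta$, and $S(s)\subset[0,8/\eta]$ for $|s|\le1$. By Lemma~\ref{perron}(c), $S(s)\supset[0,1]$ for $|s|\le1-\eta$. For $1\le|s|\le1/\eta$, write $t-sy=-s(y-t/s)$. By Lemma~\ref{perron}(a), we can fix $n$ so that $S(s)$ has measure less than $\eta$ for all these $s$.

Take an integer $N\ge\eta^{-2}$, and form the union of the images of $S$ under $(s,z)\mapsto(s,(z+i)/N)$, for $0\le i<N$. Its strips have tilt at most $3\eta$. Its sections contain $[0,1]$ for $|s|\le1-\eta$, lie in $[0,1+8\eta]$ for $|s|\le1$, and have measure less than $\eta$ for $1\le|s|\le1/\eta$. Let $\eta\to0$.
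\end{proof}

Put $k=d-m$, and let $\sM$ be the space of real $k\times m$ matrices. We identify $M\in\sM$ with the direction $V_M=\{(u,Mu):u\in\R^m\}$. Then $\sM$ is an open conull subset of $\G_m$, on which $\gamma$ is equivalent to Lebesgue measure. A {\bf slab} is a set
\[
\{M\in\sM:\langle\xi,Mu\rangle\in I\},
\]
where $\xi\in\R^k$ and $u\in\R^m$ are nonzero and $I$ is an interval.

\begin{lem}\label{slab} (Slab Lemma)
Finite unions of slabs are dense in the measure algebra of $(\G_m,\gamma)$.
\end{lem}

\begin{proof}
Let $\mathcal F$ be their closure. It is closed under finite unions. It is also invariant under invertible row and column operations, since these are nonsingular and take slabs to slabs. List the entries of $M$ column by column as $\zeta_1,\dots,\zeta_{km}$. We show by induction on $r$ that every box $\{\zeta_1\in I_1,\dots,\zeta_r\in I_r\}$ is in $\mathcal F$. The case $r=km$ gives the lemma, and for $r=1$ a box is a slab.

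Assume the claim for $r$. There are $i\le r$ and a one-parameter group $\Phi_\alpha$ of row or column operations such that
\[
\zeta_i\circ\Phi_\alpha=\zeta_i+\alpha\zeta_{r+1}.
\]
Indeed, if $\zeta_{r+1}$ is in the first column, add $\alpha$ times its row to the first row. Otherwise add $\alpha$ times its column to the first column. Let $Z$ be defined by the conditions $\zeta_l\in I_l$ for $l\le r$, $l\ne i$. For every interval $I$,
\begin{equation}\label{shear}
\{\zeta_i+\alpha\zeta_{r+1}\in I\}\cap\Phi_\alpha^{-1}Z=\Phi_\alpha^{-1}\big(\{\zeta_i\in I\}\cap Z\big)\in\mathcal F .
\end{equation}
Apply the Strip Lemma to $Q=I_{r+1}\times I_i$, and take the union of the sets \eqref{shear} over the strips of $S_j$. The tilts tend to $0$. So, for each $M$ outside the null set $\partial Z$ and all large $j$, the matrix $M$ belongs to this union exactly when it belongs to $Z\cap\{(\zeta_{r+1},\zeta_i)\in S_j\}$. The latter sets converge in measure to $Z\cap\{(\zeta_{r+1},\zeta_i)\in Q\}$, which is the required box.
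\end{proof}

Call a finite set $C$ {\bf $(V,\eps)$-crowded} if it contains at least $|C|/4$ disjoint pairs $(c,c')$ with $|c'-c|_V<\eps$. Call it {\bf $(V,h)$-spread} if all its points are $(V,h)$-isolated. Both conditions are open in $V$.

\begin{lem}\label{crowd} (Crowding Lemma)
Let $\Omega\subset\G_m$ be measurable and let $h,\eps,\beta>0$. There are a nonempty finite $h$-separated set $C\subset\R^d$ and a set $Z\subset\G_m$ with $\gamma(Z)<\beta$, such that $C$ is $(V,\eps)$-crowded for $V\in\Omega\setminus Z$ and $(V,h)$-spread for $V\notin\Omega\cup Z$.
\end{lem}

\begin{proof}
Fix a ball $\mathcal B\subset\sM$ with $\gamma(\mathcal B)>1-\beta/3$. For $g=(g',g'')\in\R^m\times\R^k$ we have
\begin{equation}\label{dist}
|g|_{V_M}\le|g''-Mg'|\le(1+\|M\|)\,|g|_{V_M}.
\end{equation}

First consider one slab. After rescaling $\xi$, it has the form $\Sigma=\{|\lambda(M)|\le1\}$ with $\lambda(M)=\langle\xi,Mu\rangle-b$. Given $\eta>0$, let $\Sigma^+=\{|\lambda(M)|<1+\eta\}$. We construct an $h$-separated set that is crowded on $\mathcal B\cap\Sigma$ and spread on $\mathcal B\setminus\Sigma^+$.

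Let $e=\xi/|\xi|^2$ and $P=P_{8/\eta,\,n}$. Let $\Lambda$ consist of the $N^{k-1}$ vectors of $\xi^\perp\subset\R^k$ whose coordinates in a fixed orthonormal basis lie in $\{1,\dots,N\}$; if $k=1$, then $\Lambda=\{0\}$. Put
\[
C=\big\{L\big(tu,\ (y+bt)e+z\big):\ (t,y)\in P,\ z\in\Lambda\big\}.
\]
We choose $L$, $n$ and $N$, in this order. Write $Mu=(\lambda(M)+b)e+z_M$ with $z_M\in\xi^\perp$. The vector $g$ with parameters $(t,y,z)$ satisfies
\begin{equation}\label{proj}
g''-Mg'=L\big((y-\lambda(M)t)e+(z-tz_M)\big),
\end{equation}
and the two terms on the right are orthogonal.

By Lemma~\ref{perron}(b), a difference of two distinct parameter triples has either $|t|\ge1$ and $|y|\le(1+\eta/2)|t|$, or else $t=y=0$ and $|z|\ge1$. The corresponding vector has $|g|\ge L\min(|u|,1)$. If $M\notin\Sigma^+$, it also has $|g''-Mg'|\ge L\min(\eta|e|/2,1)$. By \eqref{dist}, we can fix $L$, independently of $n$ and $N$, so that $C$ is $h$-separated and is $(V_M,h)$-spread for $M\in\mathcal B\setminus\Sigma^+$.

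Choose $0<\delta\le1$ with $L\delta(|e|+k)<\eps$. Choose $n$ so that at most $(\delta/3)^{k-1}8^n$ intervals are needed in Lemma~\ref{perron}(a). Choose $N$ so that $|tz_M|\le N/2$ for all $(t,y)\in P$ and $M\in\mathcal B$. The vectors $z-tz_M$ then lie in a cube of side $2N$, which is covered by at most $(3N/\delta)^{k-1}$ cubes of side $\delta$. For $M\in\mathcal B\cap\Sigma$, it follows from \eqref{dist} and \eqref{proj} that $C$ splits into at most $8^nN^{k-1}=|C|/2$ classes of $|\cdot|_{V_M}$-diameter less than $\eps$. Pair off points within each class. At most one point per class is left, so $C$ is $(V_M,\eps)$-crowded.

For general $\Omega$, use the Slab Lemma to choose slabs $\Sigma_1,\dots,\Sigma_p$ with $\gamma(\Omega\triangle\bigcup\Sigma_i)<\beta/3$. Choose $\eta$ with $\gamma(\bigcup(\Sigma_i^+\setminus\Sigma_i))<\beta/3$. Let $Z$ be the union of these two exceptional sets and $\G_m\setminus\mathcal B$. Construct successively a set $C^{i}$ for $\Sigma_i$, with $h+\sum_{j<i}\operatorname{diam}C^{j}$ in place of $h$, and let $C=C^1+\dots+C^p$. By considering the last summand in which two sums differ, we see that the sums are distinct, that $C$ is $h$-separated, and that it is $(V,h)$-spread on $\mathcal B\setminus\bigcup\Sigma_i^+$. For each $i$, the set $C$ is a disjoint union of translates of $C^i$, so it is crowded on $\mathcal B\cap\Sigma_i$.
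\end{proof}

We remove the exceptional set $Z$ by using many slightly rotated copies of $C$. The next lemma keeps the copies from interfering with each other.

\begin{lem}\label{assembly} (Assembly Lemma)
Given $\eps$ and a finite list of nonempty finite $h$-separated sets, there is an $h$-separated disjoint union of at least two translates of them, called blocks, with the following properties. Each member of the list is used equally often. For every $V\in\G_m$, all but a proportion $\eps$ of the blocks are at $|\cdot|_V$-distance more than $h$ from every other block.
\end{lem}

\begin{proof}
Repeat the list to obtain $N>2d/\eps$ sets. Choose distinct points $o_1,\dots,o_N\in\R^d$ such that, for every forest on $\{1,\dots,N\}$ with $d$ edges, the vectors $o_i-o_j$ along its edges are linearly independent. This is possible because the edge vectors of one forest can be prescribed freely, so each determinant is a nonzero polynomial in the $o_i$. Since $\G_m$ is compact and $m<d$, there is $\kappa>0$ such that, for every $V$, each such forest has an edge with $|o_i-o_j|_V\ge\kappa$.

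For a given $V$, join $i\neq j$ when $|o_i-o_j|_V<\kappa$. A spanning forest of this graph has fewer than $d$ edges, so fewer than $2d$ vertices have a neighbor. Translate the $i$th set by $Lo_i$, with $L$ large.
\end{proof}

\begin{thm}\label{select}
Let $K\subset U\subset\G_m$, with $K$ compact and $U$ open. Given $w\in\R^d$ and $h,\eps>0$, there is a finite $h$-separated set $C$ with $|C|\ge2$ such that:
\begin{enumerate}
\item[(a)] for every $V\in K$, the set $C$ contains at least $|C|/32$ disjoint pairs $(c,c')$ with $|c'-c-w|_V<\eps$;
\item[(b)] for every $V\notin U$, all but at most $\eps|C|$ points of $C$ are $(V,h)$-isolated.
\end{enumerate}
\end{thm}

\begin{proof}
Choose an open set $\Omega\supset K$ with $\overline\Omega\subset U$. Choose a compact neighborhood $\mathcal O$ of the identity in $O(d)$ such that, for $\theta\in\mathcal O$, we have $\theta^{-1}V\in\Omega$ when $V\in K$, and $\theta^{-1}V\notin\Omega$ when $V\notin U$. Let $\nu$ be Haar probability measure conditioned on $\mathcal O$. Apply the Crowding Lemma with $h'=h+|w|$ and with $\beta$ equal to $\eps/2$ times the Haar measure of $\mathcal O$. Call the resulting sets $D$ and $Z$. For every $V$, we have $\nu\{\theta:\theta^{-1}V\in Z\}<\eps/2$. Hence
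\begin{align*}
\nu\{\theta:\theta D\text{ is $(V,\eps)$-crowded}\}&>1/2&&(V\in K),\\
\nu\{\theta:\theta D\text{ is $(V,h')$-spread}\}&>1-\eps/2&&(V\notin U).
\end{align*}

These inequalities also hold for the uniform measure on some finite list $\theta_1,\dots,\theta_p$. To see this, take such measures $\nu_j$ converging weakly to $\nu$. If one inequality failed for infinitely many $\nu_j$, at directions $V_j$, we could assume that $V_j\to V$ in the compact set $K$ or $\G_m\setminus U$. Then $\nu_j\times\delta_{V_j}\to\nu\times\delta_V$. Both conditions are open in $(\theta,V)$, so the portmanteau theorem gives a contradiction.

For each $i$ and each $\chi:D\to\{0,1\}$, form the $h$-separated set
\[
\{\theta_ic+\chi(c)w:c\in D\},
\]
which has $|D|$ points. Assemble all these sets by Lemma~\ref{assembly}, with $\eps/2$, to get $C$. If $\theta_iD$ is $(V,h')$-spread, its blocks are $(V,h)$-spread, and (b) follows. If $\theta_iD$ is $(V,\eps)$-crowded, fix pairs $(\theta_ic,\theta_ic')$ witnessing this. For each pair, a quarter of the maps $\chi$ have $\chi(c)=0$ and $\chi(c')=1$, and each of these gives a pair as in (a). For $V\in K$ we obtain at least $\frac12\cdot\frac14\cdot\frac14|C|$ disjoint pairs.
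\end{proof}

A simpler placement makes one direction conservative without making it ergodic.

\begin{lem}\label{one}
Let $W\in U\subset\G_m$, with $U$ open, and let $h,\eps>0$. There is a nonempty finite $h$-separated set $C$ that satisfies Theorem~\ref{select}(b), is a disjoint union of pairs with differences in $W$, and has at most $\eps|C|$ points that are not $(W,h)$-aligned.
\end{lem}

\begin{proof}
Choose $p>2m/\eps$ vectors $w_i\in W$, any $m$ of which span $W$. By compactness of $\G_m\setminus U$, there is $\kappa>0$ such that, for every $V\notin U$, fewer than $m$ of them satisfy $|w_i|_V<\kappa$. Apply the Assembly Lemma, with $\eps/2$, to the sets $\{0,Lw_i\}$ for large $L$.
\end{proof}

\subsection{Characterization}

We need the following lemma, which for lines is in \cite{JS} and \cite{D2}, apart from the statement about $\sE_m$.

\begin{lem}\label{gdelta}
For an ergodic measure-preserving action $T$ of $\R^d$, the sets $\sR_m(T)$ and $\sE_m(T)$ are $G_\delta$. A free ergodic measure-preserving action of $\Z^d$ has the same conservative directions as its unit suspension.
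\end{lem}

\begin{proof}
For $f\in L^1(\mu)$, the function $J_{V,r}f=\int_{v\in V,|v|\le r}f\circ T_v\,dv$ depends continuously on $V$ in $L^1$. Fix $A$ with $0<\mu(A)<\infty$. By Lemma~\ref{hopf}, $V$ is conservative exactly when, for every $N$, there is $r$ such that $J_{V,r}1_A>N$ on more than half of $A$. This is a $G_\delta$ condition.

By the Hahn--Banach theorem, $V$ is ergodic exactly when the functions $f-f\circ T_v$, with $v\in V$, span a dense subspace of the $L^1$ functions of integral zero. This implies that $\inf_{r\ge1}r^{-m}\|J_{V,r}f\|_1=0$ for every $f$ of integral zero. The converse follows by pairing with a bounded invariant function. The operators $r^{-m}J_{V,r}$ are uniformly bounded, so a countable dense set of $f$ suffices. This too is a $G_\delta$ condition.

The unit suspension of a $\Z^d$-action $S$ is $T_g(x,s)=(S_{\lfloor s+g\rfloor}x,\{s+g\})$ on $X\times[0,1)^d$. If $V$ is conservative for $T$, then the sets $A\times Q$, with $Q$ a small cube, show that it is conservative for $S$. Conversely, let $V$ be conservative for $S$, and let $0<\mu(A)<\infty$. Almost every $x\in A$ has infinitely many $g$ with $|g|_V<1$ and $S_gx\in A$. Otherwise these $g$ would be bounded on a subset of positive measure, and freeness would give a smaller subset with no nonzero return within distance $1$ of $V$. Hence $I_V^B=\infty$ a.e.\ on $A\times[0,1)^d$, where $B$ is a set of finite measure containing $T_w(A\times[0,1)^d)$ for all $|w|\le2$. Apply Lemma~\ref{hopf}(c).
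\end{proof}

\begin{thm}\label{main}
Let $1\le m<d$, and let $E\subset R\subset\G_m$ be $G_\delta$ sets with $R\setminus E$ at most countable. There is a free rank-one infinite measure-preserving action $T$ of $\R^d$ with
\[
\sE_m(T)=E\quad\text{and}\quad\sR_m(T)=R.
\]
There is also a free rank-one infinite measure-preserving action $S$ of $\Z^d$ with $\sR_m(S)=R$.
\end{thm}

\begin{proof}
Write $E=\bigcap U_i$ and $R=\bigcap U_i'$ as decreasing intersections of open sets. Choose continuous functions $\phi_i:\G_m\to[0,1]$ with $U_i=\{\phi_i>0\}$. List $R\setminus E$ without repetition as $W_1,W_2,\dots$; the list may be finite or empty. Let $(w_i)$ take every value in $\Q^d$ infinitely often.

We define two kinds of tasks. For $i,j\ge1$, a task of the first kind has data
\[
K=\{2^{-j}\le\phi_i\le2^{1-j}\},\quad U=\{2^{-j-1}<\phi_i<2^{2-j}\},\quad w=w_i .
\]
For each $W_j$ and each $i\ge j$, a task of the second kind has data
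\[
W=W_j,\quad U=U_i'\setminus\{W_l:l\le i,\ l\ne j\}.
\]
Enumerate all tasks in one sequence. At stage $n$, obtain $C_n$ by applying Theorem~\ref{select} or Lemma~\ref{one} to the $n$th task, with $h=r_{n-1}+\sqrt d$ and $\eps=2^{-n}$.

Suppose $V\in E$. For each $i$, the direction $V$ lies in the set $K$ of some task $(i,j)$ of the first kind. So $V$ is ergodic by Theorem~\ref{erg}. The tasks with $w_i=0$ show, by Theorem~\ref{cons}, that it is conservative.

Suppose $V\notin E$. Then $\phi_i(V)=0$ for large $i$, and for each remaining $i$ we have $V\in U$ for at most three values of $j$. So $V\in U$ for only finitely many tasks of the first kind. If $V\notin R$, the same is true for the second kind. By Theorem~\ref{non}, $V$ is then neither conservative nor ergodic.

If $V=W_j$, infinitely many tasks have $W=V$, so $V$ is conservative by Theorem~\ref{cons}. All but finitely many of the other tasks have $V\notin U$. Hence, for large $n$, at most a proportion $2^{-n}$ of $C_n$ fails to be $(V,r_{n-1})$-aligned. By Theorem~\ref{non}, $V$ is not ergodic.

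For $\Z^d$, move each point of $C_n$ to a nearest lattice point before choosing $F_n$. Differences change by at most $\sqrt d$, so $C_n$ remains $r_{n-1}$-separated. Theorem~\ref{cons} applies to $V\in R$ with $b=1+\sqrt d$, and Theorem~\ref{non} still applies to $V\notin R$. The resulting action is the suspension of a rank-one action $S$, and $\sR_m(S)=R$ by Lemma~\ref{gdelta}.
\end{proof}

Taking $E=R$ and using Lemma~\ref{gdelta}, we get the characterization.

\begin{cor}\label{char}
For $\Delta\subset\G_m$ the following are equivalent, where the actions are free, ergodic and infinite measure-preserving.
\begin{enumerate}
\item[(a)] $\Delta$ is a $G_\delta$ set.
\item[(b)] $\Delta=\sR_m(S)$ for an action $S$ of $\Z^d$.
\item[(c)] $\Delta=\sR_m(T)$ for an action $T$ of $\R^d$.
\item[(d)] $\Delta=\sE_m(T)$ for an action $T$ of $\R^d$.
\end{enumerate}
\end{cor}

\section{Almost Every Direction}

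We now show that some restriction on $R\setminus E$ is necessary in Theorem~\ref{main}. The results here concern arbitrary nonsingular actions. The idea is that a very small change of direction is not noticed near either end of a long return, although it shifts one end relative to the other by a definite amount.

\subsection{Conservativity implies ergodicity}

Give the space $\sM$ of $k\times m$ matrices the Hilbert--Schmidt norm, with closed balls $B(M,r)$. Call a finite Borel measure $\sigma$ on $\R$ {\bf uniformly perfect} if there is $c\in(0,1)$ such that $\sigma(B(M,cr))\le\frac12\sigma(B(M,r))$ for all $M$ in its support and all $0<r<1$.

\begin{thm}\label{dich}
Let $H$ be $\Z^m$ or $\R^m$, and let $T$ be an ergodic nonsingular action of $H\times\R^k$. Let $\mathcal N$ be the set of $M\in\sM$ for which the action $T^M=(T_{(u,Mu)})_{u\in H}$ is conservative but not ergodic. Then $\mathcal N$ has Lebesgue measure zero. If $m=k=1$, it is also null for every uniformly perfect measure.
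\end{thm}

\begin{cor}\label{dichcor}
Let $T$ be an ergodic nonsingular action of $\R^d$.
\begin{enumerate}
\item[(a)] For every $m$, we have $\gamma(\sR_m(T)\setminus\sE_m(T))=0$.
\item[(b)] For almost every $g\in\R^d$, if $T_g$ is conservative, then it is ergodic.
\item[(c)] If $d=2$, the slopes of $\sR_1(T)\setminus\sE_1(T)$ cannot include the whole middle-thirds Cantor set.
\end{enumerate}
\end{cor}

\begin{proof}
For (a), write $\R^d=\R^m\times\R^{d-m}$. For (b), let $H=\Z$ act trivially and take $k=d$. For (c), note that the Cantor measure is uniformly perfect.
\end{proof}

For example, let $T^1,\dots,T^d$ be ergodic flows. By (b), for almost every $(t_1,\dots,t_d)$ the product $T^1_{t_1}\times\dots\times T^d_{t_d}$ is ergodic if it is conservative. In the setting of \cite{AS} we obtain the following.

\begin{cor}
Let $S$ be an invertible ergodic measure-preserving transformation of a nonatomic space. For almost every real $r$ the following holds. If the line of slope $r$ is conservative for $(p,q)\mapsto S^p\times S^q$, then for all $A,B\subset X\times X$ of positive measure and all $\eps>0$ there are integers $p,q$ with $|q-rp|<\eps$ and $(\mu\times\mu)((S^p\times S^q)A\cap B)>0$.
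\end{cor}

\begin{proof}
By Lemma~\ref{gdelta} and Corollary~\ref{dichcor}(a), almost every such line is ergodic for the suspension. Apply this to $A\times Q$ and $B\times Q$, with $Q$ a small square.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{dich}:}
We may assume that $\mu$ is a probability measure. Let $\sigma$ be one of the measures in the statement. The action of $T$ on the measure algebra, which is a Polish space, is continuous. Hence the pairs $(M,A)$ in which $A$ witnesses nonergodicity of $T^M$ form a Borel set, and the same holds for nonconservativity. So $\mathcal N$ is a difference of analytic sets, and it is $\sigma$-measurable.

Suppose $\sigma(\mathcal N)>0$. By the Jankov--von Neumann selection theorem \cite[18.1]{K}, there are a Borel set $\Omega\subset\mathcal N$ of positive measure and a Borel choice of a nontrivial $T^M$-invariant set $A_M$ for $M\in\Omega$. Take a Borel function $f:\sM\times X\to[0,1]$ with $f(M,\cdot)=1_{A_M}$ a.e.\ for $M\in\Omega$, and $f(M,\cdot)=0$ otherwise. Replace $f(M,\cdot)$ by the upper limit of its $T^M$-averages over the balls of integer radius in $H$. This keeps the properties above and gives
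\begin{equation}\label{inv}
f(M,T_{(u,Mu)}x)=f(M,x)\quad\text{for all }M,\ u\text{ and }x.
\end{equation}
Write $f_M(x,s)=f(M,T_{(0,s)}x)$ for $s\in\R^k$. For $M$ in the support of $\sigma$, put
\[
\omega_M(x,r)=\frac1{\sigma(B(M,r))}\int_{B(M,r)}\int_{|s|\le2}|f_{M'}(x,s)-f_M(x,s)|\,ds\,d\sigma(M').
\]
For fixed $x$, the map $M\mapsto f_M(x,\cdot)$ is bounded and measurable, with values in the separable space $L^1(\{|s|\le2\})$. Apply the differentiation theorem for Radon measures \cite[Corollary 2.14]{M} to its distances from the members of a countable dense set. This shows that $\omega_M(x,r)\to0$ as $r\to0$, for $\sigma$-a.e.\ $M$. By Fubini's theorem we can fix $M\in\Omega\cap\operatorname{supp}\sigma$ such that $\omega_M(x,r)\to0$ for a.e.\ $x$. Define
\[
D_x(t)=\int_{|s|\le1}|f_M(x,s+t)-f_M(x,s)|\,ds ,
\]
which is a continuous function of $t\in\R^k$.

\begin{lem} (Shearing Lemma)
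For almost every $x$, every $\eps>0$ and every $0<\rho\le1$, there are $u\in H$ of arbitrarily large norm such that the $\sigma$-average of $D_x((M'-M)u)$ over $M'\in B(M,\rho/|u|)$ is at most $2\eps$.
\end{lem}

\begin{proof}
For rational $\eps,\delta>0$, let $A=\{x:\omega_M(x,r)\le\eps\text{ for all }r<\delta\}$. For fixed $\eps$, these sets exhaust $X$ mod $\mu$ as $\delta\to0$. Since $T^M$ is conservative, for a.e.\ $x\in A$ there are arbitrarily large $u$ with $x'=T_{(u,Mu)}x\in A$. Take one with $|u|>1/\delta$. Let $M'\in B(M,\rho/|u|)$ and $t=(M'-M)u$, so that $|t|\le1$. By \eqref{inv},
\[
f_M(x',\cdot)=f_M(x,\cdot)\quad\text{and}\quad f_{M'}(x',s+t)=f_{M'}(x,s).
\]
Therefore
\begin{align*}
|f_M(x,s+t)-f_M(x,s)|&\le|f_M(x',s+t)-f_{M'}(x',s+t)|\\
&\qquad+|f_{M'}(x,s)-f_M(x,s)|.
\end{align*}
Integrate over $|s|\le1$ and average over $M'$. The result is at most $\omega_M(x',\rho/|u|)+\omega_M(x,\rho/|u|)\le2\eps$.
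\end{proof}

Let $x$ be as in the lemma. If $\sigma$ is Lebesgue measure, take $\rho=1$. By scaling and rotation invariance, the distribution of $(M'-M)u$ does not depend on $u$, and its support is the unit ball of $\R^k$. Letting $\eps\to0$, we see that $D_x$ vanishes on that ball.

If $\sigma$ is uniformly perfect, take $|u|>1$. At least half of the distribution of $(M'-M)u$ lies in $\{c\rho\le|t|\le\rho\}$. The minimum of $D_x$ on this set is thus at most $4\eps$ for every $\eps$. Hence $D_x$ vanishes at nonzero points arbitrarily close to $0$.

In both cases, difference quotients show that the distributional gradient of $f_M(x,\cdot)$ vanishes on the open unit ball. So $f_M(x,\cdot)$ is a.e.\ constant there, for a.e.\ $x$. By Fubini's theorem, $T_{(0,s-s')}A_M=A_M$ mod $\mu$ for almost all $s,s'$ in this ball. The stabilizer of $A_M$ in $\R^k$ is then a closed subgroup of positive measure, so it is $\R^k$. Since $A_M$ is also $T^M$-invariant, it is $T$-invariant. This contradicts the ergodicity of $T$.\hfill$\Box$

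\subsection{Directions of all dimensions}

Up to null sets there is just one further restriction. Its proof is the energy calculation familiar from Marstrand's projection theorem; see \cite{M}.

\begin{thm}\label{jump}
Let $T$ be a nonsingular action of $\R^d$ and let $1\le m\le d-2$. If $\gamma(\sR_m(T))>0$, then $\sR_{m+1}(T)=\G_{m+1}$.
\end{thm}

\begin{proof}
Suppose $W\in\G_{m+1}$ is not conservative. By Lemma~\ref{hopf}(b), choose $A$ of positive measure with $I_W^A$ essentially bounded. Integrating over the translates of $W$ gives, for a.e.\ $x$,
\[
\int_{|g|\le r}1_A(T_gx)\,dg=O(r^{d-m-1}).
\]
In polar coordinates, for a constant $c_{d,m}$,
\[
\int_{\G_m}\int_{v\in V,|v|>1}1_A(T_vx)\,dv\,d\gamma(V)=c_{d,m}\int_{|g|>1}\frac{1_A(T_gx)}{|g|^{d-m}}\,dg .
\]
The shell $2^j<|g|\le2^{j+1}$ contributes $O(2^{-j})$, so this is finite. Hence, for almost every $V$, we have $I_V^A<\infty$ a.e. By Lemma~\ref{hopf}(a), these $V$ are not conservative.
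\end{proof}

\begin{cor}\label{alldim}
For a free ergodic nonsingular action $T$ of $\R^d$, we have $\sE_m(T)=\sR_m(T)$ mod $\gamma$ for every $m$. Given measurable sets $\Delta_m\subset\G_m$, $1\le m<d$, there is such an action with $\sR_m(T)=\Delta_m$ mod $\gamma$ for all $m$ if and only if
\[
\gamma(\Delta_m)>0\ \Longrightarrow\ \gamma(\Delta_{m+1})=1\qquad(1\le m\le d-2).
\]
The action can then be chosen rank-one and infinite measure-preserving.
\end{cor}

\begin{proof}
By Corollary~\ref{dichcor}(a), the first statement reduces to the standard inclusion $\sE_m(T)\subset\sR_m(T)$. Suppose $V$ is ergodic and not conservative, and take $A$ as in the proof of Lemma~\ref{hopf}(b). For a.e.\ $x$, the set $\{v\in V:T_vx\in A\}$ is essentially bounded and has positive measure. Let $b(x)$ be its barycenter. The map $x\mapsto T_{b(x)}x$ is $V$-invariant, hence a.e.\ constant, so one $V$-orbit is conull. For $g\notin V$, freeness implies that $T_g$ maps this orbit to a disjoint set, which contradicts nonsingularity.

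The displayed condition is necessary by Theorem~\ref{jump}. Suppose it holds. Let $m$ be the least index with $\gamma(\Delta_m)>0$, or let $m=d-1$ if there is none. Choose a $G_\delta$ set $R\ne\G_m$ that equals $\Delta_m$ mod $\gamma$, and apply Theorem~\ref{main} with $E=R$. Some direction of dimension $m$ is not conservative, so repeated use of Theorem~\ref{jump} shows that $\sR_j(T)$ is null for $j<m$. If $m<d-1$, then $\gamma(R)>0$, and the same theorem gives $\sR_j(T)=\G_j$ for $j>m$.
\end{proof}

\end{document}
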